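\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\pure}{\mathrm{pure}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
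\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\covol}{covol}

\title{The even homology of moduli spaces of stable curves is tautological through degree 20}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $H_k(\Mb_{g,n})$ is spanned by tautological classes for all $g$ and $n$ and all even $k\leq 20$. This bound is sharp. As an application, the Hodge and Tate conjectures hold for cycles of dimension at most $10$ on every moduli space of stable curves. One base case in degree $20$ uses Arthur's endoscopic classification.
\end{abstract}

\maketitle

\section{Introduction}

The compactly supported cohomology of $\M_{g,n}$ in weight $k$ is computed by a graph complex built from the cohomology of moduli spaces of stable curves in degrees up to $k$. This complex has been studied in weights $0$, $2$ and $11$ \cite{CGP,PW2,PW11}, and more recently in weights $13$ and $15$ \cite{CLPW}. Each step depended on first understanding the low degree cohomology of $\Mb_{g,n}$ for all $g$ and $n$ at once.

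Arithmetic indicates how far a simple description can extend. The work of Chenevier and Lannes \cite{ChL} predicts that $H^k(\Mb_{g,n})$ is a sum of copies of $\mathsf{L}^{k/2}$ for even $k\leq 20$, where $\mathsf{L}:=H^2(\pp^1)$. Canning, Larson, and Payne conjectured that these groups are tautological \cite[Conjecture~1.8]{CLP}. By hard Lefschetz, their conjecture implies that the homology groups $H_k(\Mb_{g,n})$ are tautological in the same range. They proved this consequence for $k\leq 14$ \cite[Theorem~1.5]{CLP}, which is also the bound recorded in the recent survey \cite{Payne}.

Here we prove it in the full predicted range. Homology and cohomology have rational coefficients, unless a local system is specified.

\subsection{Even homology and algebraic cycles}

\begin{thm}\label{thm:main}
Let $k\leq 20$ be even. Then $H_k(\Mb_{g,n})$ is spanned by tautological classes, for all $g$ and $n$.
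\end{thm}

\noindent The statement is false for $k=22$, because the Siegel cusp form of weight $(4,0,8)$ gives a nonzero holomorphic $22$-form on $\Mb_{3,16}$; see \cite[Section~13]{CFvdG}.

One base case, $(g,n,k)=(3,14,20)$, uses the computation of the intersection cohomology of $\A_3$ in \cite{CPT,Taibi}. That computation rests on Arthur's classification \cite{Arthur}, which in turn assumes a form of the weighted fundamental lemma, as explained in the introduction of \cite{CPT}. Our results in degree $20$ inherit this dependence. No other step uses the classification, so our results for $k\leq 18$ do not depend on it.

\begin{cor}\label{cor:hodge}
For all $g$ and $n$, the Hodge conjecture holds for cycles of dimension at most $10$ on $\Mb_{g,n}$. So does the Tate conjecture, over any finitely generated field.
\end{cor}

\noindent This was previously known in dimension at most $7$ \cite[Theorem~1]{Payne}. The Tate conjecture follows from Theorem~\ref{thm:main} because $\Mb_{g,n}$ is smooth and proper over $\Z$ and tautological cycles are defined over $\Z$; see \cite[Section~3]{Payne}. Dually, $H^k(\Mb_{g,n})\cong\bigoplus\mathsf{L}^{k/2}$ for even $k\leq20$, as a Hodge structure and as a Galois representation, without semisimplification.

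The inductive method of Arbarello and Cornalba \cite{AC} starts from the injectivity of restriction to the boundary in degrees $k<2g-2+n$. For even $k\leq 20$, this range can be doubled.

\begin{cor}\label{cor:boundary}
Let $g\geq1$, and let $k\leq 20$ be even. If $k<4g-4+2n$ then $H^k(\Mb_{g,n})$ injects into the cohomology of the boundary.
\end{cor}

\noindent Indeed, tautological classes of codimension at least $g$ vanish on $\M_{g,n}$ \cite{Ionel,Looijenga}, so in this range $H_k(\Mb_{g,n})$ is pushed forward from the boundary.

We do not prove the cohomological conjecture of \cite{CLP}. By Theorem~\ref{thm:main}, it is equivalent to the perfectness of the pairing between tautological cohomology and tautological homology in degrees up to $20$.

\subsection{Reduction to special curves}
Harer's vanishing theorem reduces Theorem~\ref{thm:main} to finitely many statements about the open moduli spaces $\M_{g,n}$, with $g\leq 10$. The base cases in \cite{CLP} were settled by proving that the whole Chow ring of $\M_{g,n}$ is tautological and has a K\"unneth property \cite{CL}. Many of the spaces needed here, such as $\M_{3,14}$, $\M_{8,5}$ and $\M_{10}$, lie outside the range of those results.

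We avoid most of the difficulty by applying the hard Lefschetz theorem. Pure classes on $\M_g$ above the middle degree, with coefficients in any symplectic local system, are divisible by a power of $\kappa_1$. They are therefore supported wherever that power is supported, and this is typically a locus of curves of small gonality (Section~\ref{sec:reduction}). Such curves move in linear systems, in which the marked points usually impose independent conditions. We treat these loci in Sections~\ref{sec:special} and~\ref{sec:high}, adapting methods of Faber \cite{Faber} and of Canning and Larson \cite{CL789,CL}.

In genus $3$ and $4$ the marked points can be dependent. For $n=12$ they then lie on a curve of genus one, much as in Liu's work in genus $5$ \cite{Liu}. For $(g,n)=(3,13)$ they may instead be the singular points of a foliation of $\pp^2$ (Section~\ref{sec:dependent}). For $(g,n)=(3,14)$, two Tate classes in the intersection cohomology of $\A_3$ remain. We show that both vanish on $\M_3$, using a pseudo-Eisenstein series and the nonvanishing of a critical value of the $L$-function of the cusp form of weight $20$ (Section~\ref{sec:14}). The modular symbol that appears there is a genus $3$ analogue of the one underlying the work of Petersen and Tommasi \cite{PT}.

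\section{Pure homology and hard Lefschetz}\label{sec:reduction}

In this section, we reduce Theorem~\ref{thm:main} to a statement about special loci in $\M_g$, for $3\leq g\leq 10$.

\subsection{Reminder on pure homology}
For a Deligne--Mumford stack $X$ over $\mathbb{C}$, let
\[
P_k(X):=W_{-k}H_k^{BM}(X)
\]
be the lowest weight part of Borel--Moore homology. It vanishes for $k<0$. If $X$ is smooth of dimension $d$, it is the \emph{pure cohomology} $W_{2d-k}H^{2d-k}(X)$. The definition extends to quotient stacks by approximating classifying spaces. We use the following standard facts.
\begin{enumerate}
\item[(P1)] If $Y\subset X$ is closed then $P_k(Y)\to P_k(X)\to P_k(X\smallsetminus Y)\to 0$ is exact.
\item[(P2)] Pushforward along a proper surjective map is surjective.
\item[(P3)] If $X$ is open in an affine bundle of rank $r$ over $B$, then $P_{k-2r}(B)\to P_k(X)$ is surjective. The same is true if $X$ is open in the complement of a relatively ample divisor in a $\pp^r$-bundle over $B$.
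\end{enumerate}
The usual formulas for projective and Grassmann bundles also hold.

Let $\C^n$ be the $n$-fold fiber power of the universal curve over $\M_g$. Its tautological ring is generated by the classes $\kappa_i$ and $\psi_i$ and the diagonals $\Delta_{ij}$. It contains the Chern classes of the Hodge bundle $\EE$. A class on an open substack is \emph{tautological} if it is the restriction of a tautological class.

\begin{prop}\label{prop:open}
If $g\geq 3$ and $k\leq 20$ is even, then $P_k(\C^n)$ is tautological.
\end{prop}

\begin{lem}\label{lem:closed}
If Proposition~\ref{prop:open} holds in all even degrees up to $k$, then so does Theorem~\ref{thm:main}.
\end{lem}

\begin{proof}
The even cohomology of $\Mb_{g,n}$ is tautological for $g\leq 1$ \cite{Keel,Pet1}, and for $g=2$ and $n<20$ \cite[Theorem~3.8]{Pet2}. For $n\geq 20$ and $k\leq 20$, we have $P_k(\M_{2,n})=0$ by \cite{Harer}. Thus $P_{k'}(\M_{g,n})$ is tautological for all $g$ and $n$ and all even $k'\leq k$. Odd homology of moduli spaces of stable curves vanishes below degree $11$ \cite{BFP}. Hence, in even degrees up to $20$, the K\"unneth formula for a boundary divisor involves only even degrees. The lemma follows from (P1) and (P2), by induction on $\dim\Mb_{g,n}$.
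\end{proof}

\subsection{A minimal counterexample}
For the rest of the paper, suppose Proposition~\ref{prop:open} fails. Choose a counterexample $(g,n,k)$ with $k$ minimal, and then with $n$ minimal. Set
\[
\sQ:=P_k(\C^n)/(\text{tautological classes}),\qquad j:=k-n .
\]
Our goal is to show that $\sQ=0$.

A closed substack $Y\subset\C^n$ is \emph{negligible} if $P_k(Y)\to\sQ$ is zero. A closed substack of $\M_g$ is negligible if its preimage is. We will build up negligible loci using the following consequence of (P1). Suppose $Y\subset Y'$ are closed, $Y$ is negligible, and the image of $P_k(Y'\smallsetminus Y)$ in $P_k(\C^n\smallsetminus Y)$ is tautological. Then $Y'$ is negligible.

Let $\M^r_d\subset\M_g$ be the locus of curves with a $g^r_d$, and let $Z_d:=\M^1_d$. Let $\V$ be the standard local system, and $\V_\lambda$ the symplectic local system of highest weight $\lambda$. We write $H^i_\pure(\M_g,\V_\lambda)$ for the part of weight $i+|\lambda|$.

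\begin{lem}\label{lem:basic}
\begin{enumerate}
\item The diagonals in $\C^n$ are negligible.
\item The space $\sQ$ is a quotient of a sum of groups $H^{6g-6-j}_\pure(\M_g,\V_\lambda)$ with $|\lambda|=n$.
\item We have $j\geq 2g-1$. In particular, $g\leq 10$ and $n\leq 21-2g$.
\item If $n$ is odd then $Z_2$ is negligible.
\end{enumerate}
\end{lem}

\begin{proof}
Each diagonal is a copy of $\C^{n-1}$, so (1) follows from the minimality of $n$.

Let $\pi\colon\C\to\M_g$ be the universal curve. Decompose $H^*(\C^n)$ using the K\"unneth formula and the splitting of $R\pi_*\Q$ given by $\psi$. The summands involving $R^0\pi_*\Q$ or $R^2\pi_*\Q$ are spanned by pullbacks from $\C^{n-1}$ and their products with $\psi$-classes. Their pure parts are tautological, by minimality. The remaining summand is $H^{6g-6-j}(\M_g,\V^{\otimes n})$. Now $\V^{\otimes n}$ is the sum of copies of the $\V_\lambda$ with $|\lambda|=n$ and the images of the maps that insert the symplectic form. Modulo the summands already treated, these images contribute classes supported on diagonals. This proves (2).

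Part (3) follows, since $\M_g$ has virtual cohomological dimension $4g-5$ \cite{Harer}. For (4), apply the same decomposition over $Z_2$. The hyperelliptic involution acts on $\V^{\otimes n}$ by $-1$, so this local system has no homology on $Z_2$.
\end{proof}

\begin{lem}\label{lem:HL}
Suppose $m:=3g-3-j$ is positive and $\kappa_1^m$ vanishes on the complement of a negligible closed substack $Z\subset\M_g$. Then $\sQ=0$.
\end{lem}

\begin{proof}
The class $\kappa_1$ is ample on $\Mb_g$. By the hard Lefschetz theorem with coefficients \cite{Saito}, multiplication by $\kappa_1^m$ is an isomorphism
\[
\IH^{j}(\Mb_g,\V_\lambda)\longrightarrow \IH^{6g-6-j}(\Mb_g,\V_\lambda).
\]
The target surjects onto $H^{6g-6-j}_\pure(\M_g,\V_\lambda)$. Hence $\sQ$ is spanned by multiples of $\kappa_1^m$. These vanish over $\M_g\smallsetminus Z$, so they are supported over $Z$, by (P1).
\end{proof}

\subsection{Supports of powers of \texorpdfstring{$\kappa_1$}{kappa1}}

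\begin{lem}\label{lem:support}
\begin{enumerate}
\item The class $\kappa_1$ vanishes on the complement of any nonempty divisor in $\M_g$.
\item If $g=4$ then $\kappa_1^2$ vanishes on the complement of $Z_2$.
\item If $g\in\{9,10\}$ then $\kappa_1^{g-3}$ vanishes on the complement of $Z_3$.
\item If $g=9$ then $\kappa_1^5$ vanishes on the complement of $Z_4$.
\end{enumerate}
\end{lem}

\begin{proof}
For $g\geq3$, the group $H^2(\M_g)$ is spanned by $\kappa_1$. Every divisor meets some complete curve properly, so its class is nonzero. This gives (1). Part (2) holds because $R^{g-2}(\M_g)$ is spanned by $[Z_2]$ \cite{Looijenga}.

For the rest we use the following results of Faber \cite{Faber}. The class $[Z_3]$ is tautological. The class $\lambda_g\lambda_{g-1}$ vanishes on the boundary and has positive degree on $\overline Z_2$. For $g=9,10$ we have $\dim R^{g-3}(\M_g)=1$, and $\dim R^5(\M_9)=2$.

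Since $\kappa_1$ is ample and $\overline Z_2\subset \overline Z_3$ has codimension $2$, the class $\kappa_1^2[\overline Z_3]-\epsilon[\overline Z_2]$ is effective for some $\epsilon>0$. Since $\EE$ is nef, $\lambda_g\lambda_{g-1}$ is nonnegative on effective cycles. Thus $\kappa_1^2[Z_3]\neq0$, so $\kappa_1[Z_3]$ spans $R^{g-3}(\M_g)$. This proves (3).

For (4), it suffices to find two independent classes in $R^5(\M_9)$ supported on $Z_4$. Let $J$ on $\C$ and $J'$ on $\C^2$ be the bundles with fibers $H^0(\omega|_{4x})$ and $H^0(\omega|_{2x+y})$. Let $w$ and $t$ be the pushforwards to $\M_9$ of $c_6(\EE^\vee-J^\vee)$ and $c_7(\EE^\vee-J'^\vee)$. Away from $Z_4$, the bundle $\EE$ surjects onto $J$ and $J'$, so $w$ and $t$ vanish there. We have
\begin{gather*}
c(\EE^\vee)=\exp\left(-\tfrac{\kappa_1}{12}+\tfrac{\kappa_3}{360}-\tfrac{\kappa_5}{1260}+\cdots\right),\qquad
\frac1{c(J^\vee)}=\prod_{i=1}^4\frac1{1-i\psi},\\
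\frac1{c(J'^\vee)}=\frac{1}{(1-\psi_x)(1-2\psi_x)}\left(\frac1{1-\psi_y}-\frac{2\Delta}{(1-\psi_x)(1-3\psi_x)}\right).
\end{gather*}
Therefore $w$ and $t$ are the degree $5$ parts of the products of $c(\EE^\vee)$ with, respectively,
\begin{gather*}
160+65\kappa_1+350\kappa_2+1701\kappa_3+7770\kappa_4+34105\kappa_5,\\
\begin{split}
544+96\kappa_1+44\kappa_2+7\kappa_1^2-302\kappa_3+22\kappa_1\kappa_2&-1722\kappa_4+38\kappa_1\kappa_3+15\kappa_2^2\\
&-6748\kappa_5+70\kappa_1\kappa_4+46\kappa_2\kappa_3.
\end{split}
\end{gather*}
For positive integers $a_1+\dots+a_r=7$, Faber's formula in genus $9$ reads
\[
\sum_{\sigma\in\bS_r}\ \prod_{\text{cycles }c\text{ of }\sigma}\kappa_{\sum_{i\in c}a_i}=\frac{(15+r)!\;15!!}{16!\,\prod(2a_i+1)!!}\,\kappa_7 ,
\]
and $\kappa_7\neq0$. It gives the following values.
\[
\begin{array}{c|r|r}
\mu & 35\,\mu\kappa_1^2/\kappa_7 & 35\,\mu\kappa_2/\kappa_7\\ \hline
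\kappa_5&218400&7700\\
\kappa_4\kappa_1&13982720&487680\\
\kappa_3\kappa_2&25672192&891328\\
\kappa_3\kappa_1^2&743491584&25672192\\
\kappa_2^2\kappa_1&1060508672&36513024\\
\kappa_2\kappa_1^3&30979768320&1060508672\\
\kappa_1^5&910393344000&30979768320
\end{array}
\]
Hence
\[
w\kappa_1^2=\tfrac{5607246304}{105}\kappa_7,\quad w\kappa_2=\tfrac{5431936444}{2835}\kappa_7,\quad
t\kappa_1^2=\tfrac{36641792}{75}\kappa_7,\quad t\kappa_2=\tfrac{194174288}{14175}\kappa_7 .
\]
The ratios $w\kappa_2/w\kappa_1^2=0.0358\ldots$ and $t\kappa_2/t\kappa_1^2=0.0280\ldots$ differ, so $w$ and $t$ are independent.
\end{proof}

\section{Curves with special linear series}\label{sec:special}

In this section, we show that several Brill--Noether loci are negligible. By Lemma~\ref{lem:basic}(1), we may assume that the marked points are distinct. We write $\Gamma:=p_1+\dots+p_n$.

We will often use the following observation. Let $C$ be a smooth curve on a smooth rational surface $S$, let $N:=\cO_S(C)$, and let $e:=-K_S\cdot C$. Then
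\begin{equation}\label{eq:indep}
H^1(S,N\otimes I_\Gamma)=H^1(C,N(-\Gamma))=H^0(C,K_S|_C+\Gamma)^\vee .
\end{equation}
This group vanishes if $n<e$.

\subsection{Standard classes}\label{sec:standard}
Let $U\subset\M_g$ be open. Suppose that every $g^r_d$ on a curve in $U$ is complete, and that the stack $G$ of pairs $(C,g^r_d)$ over $U$ is irreducible of the expected dimension. Let $D\subset\C^d|_U$ be the locus where
\[
\EE\to H^0(\omega|_{x_1+\dots+x_d})
\]
has corank $r$, and let $\W$ be the bundle on $D$ with fiber $H^0(\cO(x_1+\dots+x_d))$. The map $D\to G$ is proper and surjective with $r$-dimensional fibers. So $D$ has the expected codimension, and each of its components dominates $G$.

A class on $D\times_U\C^n$ is \emph{standard} if it is a polynomial in the Chern classes of $\W$ and tautological classes from $\C^{d+n}$. A class on $G\times_U\C^n$ is standard if its pullback is.

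\begin{lem}\label{lem:standard}
Standard classes on $D\times_U\C^n$ or $G\times_U\C^n$ push forward to tautological classes on $\C^n|_U$.
\end{lem}

\begin{proof}
The bundle $\W/\cO$ is dual to the cokernel of the map defining $D$. The claim for $D$ therefore follows from the Porteous formula with Chern classes of the cokernel inserted \cite[Chapter~14]{Fulton}, as in \cite{Faber}. The class $\theta:=\sum\psi_{x_i}$ is ample on the fibers of $D\to G$. If $y$ is a class on $G\times_U\C^n$, then $y\theta^r\cap[D\times_U\C^n]$ pushes forward to a positive multiple of $y\cap[G\times_U\C^n]$. The claim for $G$ follows.
\end{proof}

\subsection{Hyperelliptic and trigonal curves}\label{sec:covers}
Let $\phi\colon C\to\pp^1$ have degree $d\in\{3,4\}$. By \cite{CE}, $C$ embeds in $\pp E$, where $E=(\phi_*\cO_C/\cO)^\vee$, and $\cO(1)|_C=\omega_\phi$. It is the zero locus of a section of a bundle $N$. For $d=3$ we have $N=\cO(3)\otimes\det E^\vee$. For $d=4$ we have $N=\cO(2)\otimes F^\vee$, where $F=\ker(\Sym^2E\to\phi_*\omega_\phi^2)$ and $\det F\cong\det E$.

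Let $B$ be the stack parametrizing a smooth rational curve with such a bundle $E$, or with such a pair $(E,F)$ and an isomorphism of determinants. Let $B_n$ be the $n$-fold fiber power of $\pp E$ over $B$. The pure cohomology of $B_n$ is generated by $c_2$ of the $\pp^1$-bundle, the K\"unneth components of the Chern classes of $E$ and $F$, and the relative hyperplane classes at the $n$ points \cite{AB}. By Grothendieck--Riemann--Roch, all of these pull back to standard classes on the Hurwitz stack.

Consider the stack of covers with $n$ distinct marked points such that
\begin{equation}\label{eq:good}
H^1(\pp E,N\otimes I_\Gamma)=0 .
\end{equation}
It is open in a vector bundle over an open substack of $B_n$. By (P1) and (P3), its pure cohomology is spanned by restrictions of standard classes.

\begin{prop}\label{prop:trig}
The locus $Z_2$ is negligible if $n\leq 2g+6$. The locus $Z_3$ is negligible if $g\geq4$ and $n\leq g+7$. In particular, $Z_3$ is negligible whenever $g\geq5$.
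\end{prop}

\begin{proof}
For $n=0$, the locus $Z_2$ has the rational cohomology of a point and its class is tautological. For $n\geq1$, we use the last marked point to embed a hyperelliptic curve in $\pp E$, with $E=\phi_*\cO_C(p_n)\cong\cO\oplus\cO(-g)$. The image is a curve of relative degree $2$ on the Hirzebruch surface $\mathbb{F}_g$, and it meets the negative section only at $p_n$. Conversely, any smooth curve in this class determines $(C,p_n)$.

Now argue as above, with $B$ the stack of the data $\cO\subset E$ and $N$, and with the other $n-1$ marked points. The generators are standard, by Grothendieck--Riemann--Roch and adjunction. Here $e=2g+6$, so the $n-1$ points satisfy \eqref{eq:good}, by \eqref{eq:indep}. The first claim follows from (P2) and Lemma~\ref{lem:standard}.

For trigonal curves, take $U=\M_g\smallsetminus Z_2$. The surface $\pp E$ has $e=g+8$, so \eqref{eq:good} holds for $n\leq g+7$. The last claim follows from the bound $n\leq21-2g$.
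\end{proof}

\subsection{Plane curves with double points}

\begin{prop}\label{prop:plane}
Let $Z\subset\M_g$ be closed and negligible. Suppose that every $g^2_d$ on a curve outside $Z$ is complete and base point free, and maps the curve birationally onto a plane curve with only double points. Let $\delta:=\binom{d-1}{2}-g$. If $n<3d-2\delta$ then $Z\cup\M^2_d$ is negligible.
\end{prop}

\begin{proof}
Let $U:=\M_g\smallsetminus Z$. The image of such a curve is resolved by $\delta$ successive blowups $S_\delta\to\dots\to S_0=\pp^2$, at points $q_a\in S_{a-1}$. Its strict transform has class $N=dH-2\sum E_a$, where $E_a$ is the total transform of the $a$th exceptional curve. Thus $e=3d-2\delta$.

Let $B$ be the stack of all such towers of blowups. Let $X$ be the stack of towers together with a smooth curve in $|N|$ whose moduli point lies in $U$. By \eqref{eq:indep}, $X$ is open in a projective bundle over an open substack of $B$. So $X$ is smooth and irreducible of dimension $3d+g-9$. This is the expected dimension of $G$, and $X\to G$ is finite and surjective. Section~\ref{sec:standard} therefore applies.

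Since $n<e$, the stack $X_n$ obtained by adding $n$ distinct marked points is open in a projective bundle over an open substack of the $n$-fold fiber power of $S_\delta\to B$. Its pure cohomology is generated by $H^*(B\PGL_3)$, the classes $H$ and $E_b$ evaluated at the points $q_a$ and $p_i$, and the hyperplane class of the projective bundle.

To push these classes forward, we construct a tower $D_\delta\to\dots\to D_0=D$. Given a family of maps $\phi\colon C\to S_{a-1}$ over $D_{a-1}$, let $D_a\subset D_{a-1}\times_U\C^2$ be its double point scheme. It parametrizes pairs $(x_a,y_a)$ such that $\phi$ is constant on the subscheme $x_a+y_a$. Set $q_a:=\phi(x_a)$. Since all singular points are double, $\phi^{-1}(q_a)=x_a+y_a$. Hence $\phi$ lifts to $S_a$, and
\begin{equation}\label{eq:Ea}
E_a|_C=x_a+y_a .
\end{equation}
The scheme $D_a$ is finite over $D_{a-1}$ and is locally defined by two equations. So it has the same pure dimension as $D$. By the double point formula \cite[Theorem~9.3]{Fulton}, its class in $D_{a-1}\times_U\C^2$ is
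\[
(\phi\times\phi)^*[\Delta_{S_{a-1}}]-c_1(\phi^*T_{S_{a-1}}-T_C)\cdot\Delta .
\]
The class of the relative diagonal of $S_{a-1}$ is a polynomial in generators of the kind listed above. By \eqref{eq:Ea}, the class of $D_a$ is thus a polynomial in Chern classes of $\W$ and tautological classes involving the points $x_b$ and $y_b$. The same is true of the pullbacks to $D_\delta\times_U\C^n$ of all our generators; for the hyperplane class, use adjunction on $S_\delta$.

Finally, $D_\delta\to X$ is proper with $2$-dimensional fibers, and every component dominates $X$. Multiplying by $\theta^2$ and applying Lemma~\ref{lem:standard}, we see that any polynomial in the generators pushes forward to a tautological class.
\end{proof}

\subsection{Bielliptic curves and curves on quadrics}

\begin{lem}\label{lem:biell}
If $6\leq g\leq 9$ then the bielliptic locus is negligible.
\end{lem}

\begin{proof}
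Up to a finite cover, a bielliptic curve is given by an elliptic curve $(E,o)$, a line bundle $L\cong\cO((g-1)o)$, and an equation $y^2+hy+f=0$ in the total space of $L$. Allowing $h\in H^0(L)$ to be arbitrary only replaces this stack by a vector bundle over it. The marked points impose affine linear conditions on $(h,f)$. These are independent, because $H^0(L)y\oplus H^0(L^2)=H^0(C,L^2)$, the pullback of $L^2$ has degree $4g-4$, and $n<2g-2$.

So the pure cohomology of the stack of marked curves, which has dimension $2g-2+n$, is generated by that of the fiber power $E^n\to\M_{1,1}$ and by the class $c$ that records scaling of $L$. The discriminant of the branch divisor is a nowhere vanishing section of nonzero weight for this scaling, so $c=0$.

The even cohomology of $E^n$ consists of the monodromy invariant classes on a fiber. It therefore vanishes above degree $2n$, and it is spanned by $\psi_1\cdots\psi_n$ in degree $2n$. Thus the even pure homology vanishes below degree $4g-4$. This settles every case except $g=6$ and $k=20$. There the image is spanned by the product of $\psi_1\cdots\psi_n$ with the class of the bielliptic locus in $\M_6$, which is tautological \cite{CL789}.
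\end{proof}

\begin{cor}\label{cor:sextic}
If $6\leq g\leq9$ then $\M^2_6$ is negligible.
\end{cor}

\begin{proof}
For $g=6$, apply Proposition~\ref{prop:plane} with $d=5$ and $Z=Z_3$ to see that $\M^2_5$ is negligible. For $g\geq7$, we have $\M^2_5\subset Z_2$. Now let $Z$ be the union of $Z_3$, $\M^2_5$, and the bielliptic locus. A $g^2_6$ on a curve outside $Z$ is complete, base point free, and birational. Its image has no point of multiplicity $3$ or more, since projection from such a point would give gonality at most $3$. Here $3d-2\delta=2g-2>n$, so Proposition~\ref{prop:plane} applies.
\end{proof}

\begin{lem}\label{lem:44}
If $(g,n)=(9,1)$ then $\M^2_6\cup\M^3_8$ is negligible.
\end{lem}

\begin{proof}
On a curve with no $g^2_6$, a $g^3_8$ is very ample. By Castelnuovo's theorem, the image is the intersection of a quartic with a smooth quadric or a quadric cone. The automorphism group of the quadric is transitive on its smooth locus. So the two resulting stacks of pointed curves are quotients of open subsets of vector spaces by groups with a maximal torus $T$ of rank $3$. Their dimensions are $19$ and $18$, and their pure cohomology rings embed in quotients of $H^*(BT)$.

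The weights of $T$ on the sections of $\cO(4)$ are the lattice points $(a,b)$ of the square $[0,4]^2$, or of the triangle with vertices $(0,0)$, $(8,0)$, $(0,4)$. We view them as vectors $(a,b,1)$. The equation of a smooth curve has nonzero $1$-jet at each smooth $T$-fixed point of the quadric, and it does not vanish at the vertex of the cone. Hence the product of the weights in each of the following sets is zero in cohomology:
\begin{align*}
\text{square:}\quad&\{(0,0),(1,0),(0,1)\},\quad \{(4,0),(3,0),(4,1)\},\quad \{(0,4),(0,3),(1,4)\};\\
\text{triangle:}\quad&\{(0,0),(1,0),(0,1)\},\quad \{(8,0),(7,0),(6,1)\},\quad \{(0,4)\}.
\end{align*}
No line meets all three sets in a row. So the three products form a regular sequence, and the pure cohomology vanishes in codimension greater than $6$. Thus $P_k$ vanishes for $k<24$.
\end{proof}

\subsection{Tetragonal curves}

\begin{prop}\label{prop:tet}
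If $g\in\{7,8\}$, or if $(g,n)=(9,1)$, then $Z_4$ is negligible.
\end{prop}

\begin{proof}
Let $U$ be the complement of $\M^2_6$, or of $\M^2_6\cup\M^3_8$ when $g=9$. Note that $Z_3\subset\M^2_6$. For a degree $4$ cover, write $F=\cO(f_1)\oplus\cO(f_2)$ with $f_1\leq f_2$ and $f_1+f_2=g+3$. If $f_1\leq4$, then the canonical curve lies on a surface of degree at most $g-1$. By \cite[Section~6]{Schreyer}, the curve is then trigonal, bielliptic, or a quadric section of a del Pezzo surface. None of these lie in $U$. So the type of $F$ is $(5,5)$ for $g=7$, $(5,6)$ for $g=8$, and $(6,6)$ or $(5,7)$ for $g=9$.

Suppose $f_2-f_1\leq1$. Then $H^1(\End F)=0$, and the Koszul resolution of $I_C$ gives $H^1(\pp E,N\otimes I_\Gamma)=H^1(C,N(-\Gamma))$. The summands of $N|_C$ have degree at least $4g+12-4f_2$. So \eqref{eq:good} holds for $n\leq7$ when $g\in\{7,9\}$, and for $n\leq5$ when $g=8$. Since $n\leq21-2g$, this covers every case except $F$ of type $(5,7)$.

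Now let $(g,n)=(9,1)$, and let $E$ have type $e_1\leq e_2\leq e_3$, with sum $12$. The curve is defined by two quadratic forms $q_1,q_2$ in the fiber coordinates $x_1,x_2,x_3$. The coefficient of $x_ax_b$ in $q_i$ has degree $e_a+e_b-f_i$. Since $C$ does not contain the section $x_2=x_3=0$, we have $e_1\geq3$. Suppose $F$ has type $(5,7)$. Then $E$ cannot have type $(3,3,6)$, since $q_2$ would be divisible by $x_3$. For the remaining types $(4,4,4)$ and $(3,4,5)$, all coefficients have degree at least $-1$. Inspecting them shows that \eqref{eq:good} fails only on the locus $Y$ where $E$ has type $(3,4,5)$ and $p_1$ lies on the section $x_2=x_3=0$. On this section $q_2$ vanishes and $q_1$ has exactly one simple zero.

It remains to show that classes supported on $Y$ are standard. The splitting locus with types $(3,4,5)$ and $(5,7)$ has codimension $2$ in the Hurwitz stack, since $H^1(\pp E,N)=0$ there. So $Y$ has codimension $3$ in the universal curve.

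Let $B'\subset B_1$ be the base locus of $|\cO(1)\otimes\cO_{\pp^1}(-4)|$, over the open substack where $e_1\geq3$. It is closed of codimension $3$. If $F$ has type $(6,6)$, then $q_1$ and $q_2$ have constant coefficients on this base locus, so $C$ does not meet it. Thus $Y$ is the full preimage of $B'$. By refined pullback, the restriction to $Y$ of a pure class on $B'$ pushes forward to a multiple of a class pulled back from $B_1$, which is standard.

Finally, $Y$ is open in a vector bundle over the substack of $B'$ on which both splitting types are fixed. So its pure cohomology is generated by classes from $B'$ and by the class of the quotient $\cO(5)$ of $F$. The derivative of $q_1$ along the section identifies the fiber of this quotient at $\phi(p_1)$ with $(\cO(2)\otimes\Omega_{\pp^1})|_{p_1}$. Hence the last generator also comes from $B'$.
\end{proof}

\section{Genus at least five}\label{sec:high}

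We now show that $\sQ=0$ when $g\geq5$. Recall that $Z_3$ is negligible and that $j+n=k\leq20$ is even.

\subsection{Genus 5}
If $n\geq9$ then $j<12$. Since $Z_3$ is a divisor, Lemmas~\ref{lem:HL} and~\ref{lem:support}(1) apply.

Suppose $n\leq8$. A curve outside $Z_3$ is the intersection of a net of quadrics in $\pp^4$. The marked points impose independent conditions on quadrics unless $n=8$ and $\Gamma\sim K_C$. The locus where they are independent is open in a Grassmann bundle over an open substack of $[(\pp^4)^n/\PGL_5]$. Its pure cohomology is generated by the $\psi_i$ and the Chern classes of $\EE$ and of $\ker(\Sym^2\EE\to\pi_*\omega^2)$. These are tautological.

The locus $Y$ where $\Gamma\sim K_C$ has dimension $16$. It is open in a Grassmann bundle over the stack of hyperplanes with seven points that impose independent conditions on quadrics; the eighth point is determined by the others. The only new generator is the class of the line in $\EE$ that cuts out $\Gamma$. Differentiating at $p_1$ identifies this class with $2\psi_1$. So the pure cohomology of $Y$ is spanned by restrictions of tautological classes from $\M_{5,8}$. These vanish in codimension at least $5$ \cite{Ionel}, and hence $P_k(Y)=0$.

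\subsection{Genus 6, 7, and 8}
Every curve of genus $6$ has a $g^2_6$, so Corollary~\ref{cor:sextic} settles this case.

In genus $7$, the locus $Z_4$ is a negligible divisor, so Lemma~\ref{lem:HL} applies when $j<18$. Otherwise $n\leq2$. In that range the pure cohomology of $\M_{7,n}$ is algebraic and the Chow ring is tautological, by \cite[Theorem~1.10]{CLP}.

In genus $8$, a $g^2_7$ on a curve outside $Z_4$ is complete, base point free, and birational, and its image has only double points. Here $3d-2\delta=7>n$, so $Z_4\cup\M^2_7$ is negligible by Proposition~\ref{prop:plane}. This locus contains a divisor, and $j\leq 20<21$. So Lemma~\ref{lem:HL} applies.

\subsection{Genus 9 and 10}
If $j\leq2g$ then $3g-3-j\geq g-3$, and we conclude by Lemmas~\ref{lem:HL} and~\ref{lem:support}(3). This includes all cases with $g=10$. Two cases remain in genus $9$.

For $(j,n)=(19,1)$, use Lemma~\ref{lem:support}(4) and Proposition~\ref{prop:tet}.

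For $(j,n)=(20,0)$, it suffices to show that the divisor $Z_5$ is negligible. The Hurwitz stacks of degree at most $5$ are stratified by splitting types. Each stratum is the quotient of an open subset of a vector space by a linear algebraic group; see \cite{CL789}. So their pure homology is spanned by algebraic cycles. By (P1) and (P2), the same holds for $Z_5$. All algebraic cycles on $\M_9$ are tautological \cite[Theorem~1.4]{CL789}, so $Z_5$ is negligible.

\section{Dependent points in genus three and four}\label{sec:dependent}

In this section, we treat the remaining cases other than $(g,n)=(3,14)$.

\subsection{Twelve points on a curve of genus one}
For $b\in\{3,4\}$, let $\mathcal{B}_b$ be the stack of pairs $(D,\Gamma)$, up to projective equivalence, of the following kind. The curve $D\subset\pp^{b-1}$ is a reduced plane cubic or a reduced complete intersection of two quadrics. The divisor $\Gamma\in|\cO_D(12/b)|$ consists of $12$ distinct ordered smooth points.

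\begin{lem}\label{lem:genus1}
If $i<22-2b$ is even then $P_i(\mathcal{B}_b)=0$.
\end{lem}

\begin{proof}
The locus where $D$ is smooth has a finite cover by the complement of the diagonals in
\[
\{(p_1,\dots,p_{12})\in E^{12}:\textstyle\sum p_a=0\}\cong E^{11},
\]
where $E\to\M_{1,1}$ is the universal elliptic curve. The even cohomology of $E^{11}$ is the ring of $\SL_2$-invariants in $\bigwedge^*(\Q^2\otimes\Q^{11})$. This ring is generated by its degree $2$ part $\Sym^2\Q^{11}$, which is spanned by the $66$ diagonals. So the only even pure homology of this locus is in the top degree, $24$.

Now stratify the locus where $D$ is singular by the type of $D$ and the distribution of $\Gamma$ among its $r\leq b$ components. By \cite[Lemma~3.3]{Smyth}, $D$ is either a cycle of $r$ rational curves or a union of $r$ rational curves through an elliptic $r$-fold point. Each component contains at least three points of $\Gamma$. We can choose $b$ of the marked points whose common stabilizer in $\operatorname{Aut}(D\subset\pp^{b-1})$ is finite, as follows.
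\begin{itemize}
\item If $r<b$, take at least one point on each component, and at least two on some component.
\item If $D$ is a cycle of $b$ lines, take one point on each line.
\item If $D$ is a union of $b$ concurrent lines, take two points on the first line and one on each of the next $b-2$.
\end{itemize}
Remembering only $D$ and these points maps the stratum to a Deligne--Mumford stack.

The smooth locus of each component is a torsor for $\operatorname{Pic}^0(D)$, which is $\mathbb{G}_m$ or $\mathbb{G}_a$. So $11-b$ of the other marked points may be chosen freely, and they determine the last one. By (P3), applied $11-b$ times, the stratum has no pure homology in degrees less than $22-2b$.
\end{proof}

\subsection{Genus 4}
Here $Z_3=\M_4$, so Proposition~\ref{prop:trig} covers $n\leq11$. If $n=13$ then $j=7$, and we use Lemmas~\ref{lem:basic}(4), \ref{lem:HL}, and~\ref{lem:support}(2).

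Let $n=12$. The locus $Z_2$ is negligible. For a non-hyperelliptic curve, \eqref{eq:indep} shows that \eqref{eq:good} fails exactly on the locus $Y$ where $\Gamma\sim2K_C$. So it suffices to prove that $P_k(Y)=0$.

On $Y$, the divisor $\Gamma$ is cut out by a quadric, which meets the quadric containing $C$ in a curve $D$. Since $\Gamma$ is the reduced intersection of $D$ with a cubic, $(D,\Gamma)$ lies in $\mathcal{B}_4$. To recover $C$, we choose a quadric in the pencil containing $D$, and then a cubic section of that quadric that cuts out $\Gamma$ on $D$. So $Y$ is open in an $\mathbb{A}^4$-bundle over a $\pp^1$-bundle over $\mathcal{B}_4$. Thus $P_k(Y)$ is a quotient of $P_{k-8}(\mathcal{B}_4)\oplus P_{k-10}(\mathcal{B}_4)$, which vanishes by Lemma~\ref{lem:genus1}.

\subsection{Genus 3}
If $j=5$ then $n$ is odd, and Lemmas~\ref{lem:basic}(4), \ref{lem:HL}, and~\ref{lem:support}(1) apply. So assume $j\geq6$ and $n\leq13$. Then $Z_2$ is negligible, by Proposition~\ref{prop:trig} or Lemma~\ref{lem:basic}(4).

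Consider the locus of plane quartics on which $\Gamma$ imposes independent conditions. It is open in a projective bundle over an open substack of $[(\pp^2)^n/\PGL_3]$. Its pure cohomology is tautological, as in genus $5$. By \eqref{eq:indep}, the complementary locus $Y$ is where $\Gamma-3K_C$ is effective. It is empty for $n\leq11$.

If $n=12$, then $\Gamma$ is cut out by a cubic, and $Y$ is open in an $\mathbb{A}^3$-bundle over $\mathcal{B}_3$. So $P_k(Y)=0$, by Lemma~\ref{lem:genus1}.

Now let $n=13$, so $k=20$. On $Y$ we have $\Gamma\sim3K_C+o$ for a unique point $o$. Let $Y'\subset Y$ be the closed locus where $o\in\Gamma$, and let $Y'':=Y\smallsetminus Y'$. On $Y'$, twelve of the points are cut out by a cubic $D$, and the thirteenth lies off $D$. So each of the $13$ pieces of $Y'$ is open in an $\mathbb{A}^2$-bundle over the family of complements $\pp^2\smallsetminus D$. By (P3), its group $P_{20}$ is a quotient of $P_{12}(\mathcal{B}_3)=0$.

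Let $\bS_2\subset\bS_{13}$ be the subgroup exchanging $p_{12}$ and $p_{13}$.

\begin{lem}\label{lem:foliation}
We have $P_{20}(Y'')^{\bS_2}=0$.
\end{lem}

\begin{proof}
Let $\T:=T_{\pp^2}(2)$. A section $s$ of $\T$ is a triple of cubics $c=(c_0,c_1,c_2)$, modulo multiples of $x=(x_0,x_1,x_2)$. It vanishes where $c(x)$ is proportional to $x$, and $c_2(\T)=13$. Given $o\in\pp^2$, let $C_{s,o}$ be the quartic $\det(x,c(x),o)=0$.

We claim that $Y''$ is the stack of pairs $([s],o)$, together with an ordering of the zeros of $s$, such that $s$ has $13$ reduced zeros and $C_{s,o}$ is smooth. Given a point of $Y''$, choose coordinates with $o=(0:0:1)$, and write the equation of $C$ as $x_0c_1-x_1c_0$. The rational section $c_0/x_0=c_1/x_1$ of $\cO_C(2)$ has a simple pole at $o$ and no other pole. So $H^0(3K_C+o)$ is spanned by the cubics and $x_2c_0/x_0$. Since $o\notin\Gamma$, there is a unique cubic $c_2$ such that $x_2c_0/x_0-c_2$ has divisor $\Gamma$. Then $\Gamma$ is the zero scheme of $s=(c_0,c_1,c_2)$, and $s$ does not depend on the choice of $c_0$ and $c_1$. Conversely, if $C_{s,o}$ is smooth then $s(o)\neq0$, and the construction can be reversed. This proves the claim.

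Next, we show that $p_1,\dots,p_{11}$ impose independent conditions on $H^0(\T)$. The Koszul sequence
\[
0\to\T(-7)\to\End\T\to\T\otimes I_\Gamma\to0
\]
gives $h^0(\T\otimes I_\Gamma)=1$. Since $h^0(\T)=24$, the $26$ conditions imposed by $\Gamma$ satisfy exactly three linear relations. The residue theorem supplies them. For $u\in H^0(T_{\pp^2}(-1))$ and every $s'\in H^0(\T)$, we have
\[
\sum_{p\in\Gamma}\frac{u(p)\wedge s'(p)}{\det ds_p}=0 .
\]
A nonzero section $u$ has exactly one zero. So every nontrivial relation involves $p_{12}$ or $p_{13}$, as required.

Thus $[Y''/\bS_2]$ is open in a projective bundle over an open substack of $[((\pp^2)^{11}\times\pp^2)/\PGL_3]$. Its pure cohomology is generated by $H^*(B\PGL_3)$, the hyperplane classes $h_1,\dots,h_{11}$ and $h_o$, and the hyperplane class $\zeta$ for $[s]$. The classes from $B\PGL_3$ and the $h_i$ are tautological. Since $ds$ is invertible at $p_1$, we have $\zeta=-2h_1$. The class $\zeta+h_o$ is, up to sign, the class of the line spanned by the equation of $C$, so it is tautological too. Hence all pure classes are restrictions of tautological classes from $\M_{3,13}$. These vanish in codimension at least $3$ \cite{Ionel}, whereas $\dim Y''=17$.
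\end{proof}

We conclude that $\sQ^{\bS_2}=0$, so $\sQ$ is a sum of copies of the sign representation of $\bS_{13}$. On the other hand, $\sQ$ is a quotient of $H^{18}(\Mb_{3,13})$, which is dual to $H_{18}(\Mb_{3,13})$. The latter is tautological, by Lemma~\ref{lem:closed} and the minimality of $k$. By \cite[Theorem~4.1]{FP}, every irreducible representation of $\bS_n$ in the tautological ring of $\Mb_{g,n}$ has length at most $\lfloor(2g-1+n)/2\rfloor$. Here that bound is $9$, so the sign representation does not occur. Thus $\sQ=0$.

\section{Fourteen points in genus three}\label{sec:14}

The only remaining case is $(g,n,j)=(3,14,6)$. By Lemma~\ref{lem:basic}(2), the following proposition completes the proof of Proposition~\ref{prop:open}, and hence of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:14}
If $|\lambda|=14$ then $H^6_\pure(\M_3,\V_\lambda)=0$.
\end{prop}

\subsection{Intersection cohomology of \texorpdfstring{$\A_3$}{A3}}
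The coarse space of $\M_3$ is the complement of the locus of products in that of $\A_3$. Since $|\lambda|$ is even, $H^6_\pure(\M_3,\V_\lambda)$ is a quotient of $\IH^6(\A_3^{\mathrm{Sat}},\V_\lambda)$. We use the following case of the computations in \cite[Theorem~1.4 and Section~2]{CPT}:
\begin{equation}\label{eq:CPT}
\text{if }|\lambda|=14,\text{ then }\quad\dim\IH^6(\A_3^{\mathrm{Sat}},\V_\lambda)\leq\begin{cases}2&\text{for }\lambda=(7,7,0),\\0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, no cuspidal parameter of dimension $7$ occurs for these weights, and the parameters involving a symmetric square require $|\lambda|\geq16$. The parameters $(\Delta_{w_1}\otimes\Delta_{w_2})\oplus[3]$ contribute only in odd degrees. This leaves $\Delta_{19}[2]\oplus[3]$, which has $\lambda=(7,7,0)$ and contributes at most two dimensions in degree $6$.

From now on we take complex coefficients and set $\mathcal{V}:=\V_{7,7,0}\subset\Sym^7\bigwedge^2\V$. We identify intersection cohomology with $L^2$-cohomology \cite{LooijengaZ,SS}.

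Let $\Lambda=\Z^6$, with symplectic form $\omega$ and symplectic basis $e_i,f_i$. Write $\A_3=\Sp(\Lambda)\backslash\mathfrak{H}$, and let $\Omega$ be the invariant K\"ahler form. The locus of products is the image of the subdomains on which a splitting $\Lambda=\Lambda_1\oplus\Lambda_2$, with $\Lambda_1$ unimodular of rank $2$, is orthogonal. Let $v\in\bigwedge^2\Lambda_1$ be the symplectic bivector. The projection of $v^7$ to $\mathcal{V}$ is a flat section on $\A_1\times\A_2$. Its pushforward is a pure class
\[
\beta\in H^4(\A_3,\mathcal{V}).
\]
Being pure, $\beta$ is represented by an $L^2$ harmonic form $\tilde\beta$.

\begin{lem}\label{lem:xi}
There is an exact, square integrable, $\mathcal{V}$-valued $6$-form $\xi$ on $\A_3$ such that
\[
\int\xi\wedge\xi=0\qquad\text{and}\qquad\int\xi\wedge\Omega\wedge\tilde\beta\neq0 .
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:14}, given Lemma~\ref{lem:xi}]
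The two integrals show that $\xi$ and $\Omega\wedge\tilde\beta$ are linearly independent in $L^2$-cohomology. By \eqref{eq:CPT}, they span $\IH^6$. The first is exact on $\A_3$. The second is exact on $\M_3$, because $\beta$ is supported on the locus of products.
\end{proof}

\subsection{Pseudo-Eisenstein series}
Let $I:=\langle e_1,e_2\rangle$, and let $\Gamma_I\subset\Sp(\Lambda)$ be its stabilizer. Let $N$ be the unipotent radical of the corresponding parabolic subgroup. We use the Levi subgroup $\GL(I)\times\Sp(I^\perp/I)$ determined by $f_1$ and $f_2$. For $u,w\in\Lambda$, write $uw$ for the endomorphism $y\mapsto\omega(u,y)w+\omega(w,y)u$. The Lie algebra $\mathfrak{n}$ of $N$ is spanned by the $uw$ with $u\in I$ and $w\in I^\perp$.

A point of $\mathfrak{H}$ defines a Euclidean metric on $\Lambda_\R$. It has horospherical coordinates $(t,z,\tau,\nu)$, where $t=-\log\covol(I)$, the point $z$ of the upper half plane is the shape of $I$, $\tau$ is the period of the elliptic curve attached to $I^\perp/I$, and $\nu\in N(\R)$.

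Call a smooth $\Gamma_I$-invariant $\mathcal{V}$-valued form $\eta$ on $\mathfrak{H}$ \emph{admissible} if it has the following properties.
\begin{itemize}
\item It is bounded, and it is supported where $t$ lies in a compact subset of $(0,\infty)$.
\item It is invariant under $N(\R)$.
\item It is rapidly decreasing in $z$, and its constant term along every rational Borel subgroup of $\GL(I)$ is zero.
\end{itemize}
For any $\Gamma_I$-invariant form $\eta$ supported where $t>0$, the sum
\[
\Theta(\eta):=\sum_{\gamma\in\Gamma_I\backslash\Sp(\Lambda)}\gamma^*\eta
\]
is locally finite. So it is a smooth form on $\A_3$, and $d\Theta(\eta)=\Theta(d\eta)$. The next lemma is a version of the usual inner product formula for pseudo-Eisenstein series \cite[II.2.1]{MW}.

\begin{lem}\label{lem:isometry}
If $\eta$ and $\eta'$ are admissible, then $\Theta(\eta)$ is square integrable and
\[
\int_{\A_3}\Theta(\eta)\wedge\Theta(\eta')=\int_{\Gamma_I\backslash\mathfrak{H}}\eta\wedge\eta' .
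\]
\end{lem}

\begin{proof}
Suppose first that both forms have compact support in $\tau$, modulo $\SL_2(\Z)$. Unfolding expresses the left side as an absolutely convergent sum over the $\Gamma_I$-orbits of isotropic planes $I'=\gamma^{-1}I$. The term $I'=I$ is the right side. We show that all other terms vanish.

If $\omega$ pairs $I$ and $I'$ nondegenerately, then $\covol(I)\covol(I')\geq1$ everywhere on $\mathfrak{H}$. So $\eta$ and $\gamma^*\eta'$ have disjoint supports.

If the pairing has rank $1$, let $w$ span $I'\cap I^\perp$, and choose $u\in I$ not orthogonal to $I'$. If the pairing is zero and $I'\neq I$, let $u$ span $I\cap I'$, and choose $w\in I^\perp$ not orthogonal to $I'$. In both cases $uw\in\mathfrak{n}$ preserves $I'$, acts on $I'$ as a nonzero nilpotent, and acts as zero on $I'^\perp/I'$. So the average of $\gamma^*\eta'$ over the stabilizer of $I'$ in $N$ is zero. Since $\eta$ is $N(\R)$-invariant, the term vanishes.

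The same argument applies to the Hodge inner product, so $\Theta$ preserves $L^2$-norms. The general case follows by cutting off in $\tau$ and passing to the limit.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:xi}}
For $\ell=xf_1+yf_2$, let $\vartheta_\ell\in\bigwedge^4\mathfrak{n}^\vee$ be the pullback of the volume form on $I^\perp$ along the map $X\mapsto X\ell$. Set
\[
\Phi(x,y):=\vartheta_\ell\otimes\big((ye_1-xe_2)\wedge\ell\big)^7 .
\]
This is homogeneous of degree $18$, equivariant for $\SL(I)$, and invariant under $\Sp(I^\perp/I)$. Its values are Lie algebra cocycles in $C^4(\mathfrak{n},\mathcal{V})$. It suffices to check this for $\ell=f_2$. There $\vartheta_\ell$ is closed, and the kernel $\langle e_1e_1,e_1e_3,e_1f_3\rangle$ of $X\mapsto Xf_2$ annihilates $e_1\wedge f_2$. (These are Kostant's harmonic cocycles \cite{Kostant}.)

Let $f$ be the normalized cusp form of weight $20$ for $\SL_2(\Z)$. The Eichler--Shimura form
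\[
\varphi_0:=f(z)\,dz\wedge\Phi(z,1)
\]
defines a closed, $N(\R)$-invariant $5$-form on $\mathfrak{H}$. It is invariant under the elements of $\Gamma_I$ that have determinant $1$ on $I$. Let $\varepsilon\in\Gamma_I$ act by $-1$ on $\langle e_1,f_1\rangle$ and by $+1$ on its orthogonal complement. Then $\varphi:=\varphi_0+\varepsilon^*\varphi_0$ is $\Gamma_I$-invariant.

Choose a smooth function $\chi(t)$ that is $0$ for $t\leq1$ and $1$ for large $t$. The form $d\chi\wedge\varphi$ is admissible. Define
\[
\xi:=\Theta(d\chi\wedge\varphi)=d\,\Theta(\chi\varphi).
\]
This form is exact. By Lemma~\ref{lem:isometry}, it is square integrable, and $\int\xi\wedge\xi=0$ because $d\chi\wedge d\chi=0$.

It remains to compute the pairing with $\Omega\wedge\tilde\beta$. The period matrix $Z$ satisfies $\det\operatorname{Im}Z=e^{2t}\operatorname{Im}\tau$. Hence $\Omega=\Omega_\tau+c\,dd^ct$, where $\Omega_\tau$ is the K\"ahler form of the $\tau$-plane and $c$ is a constant. Write $\Omega_\tau=\Omega_c+d\sigma$, where $\Omega_c$ has compact support on $\A_1$ and nonzero integral, and $\sigma$ is bounded. The $1$-form $d^ct$ is invariant under the parabolic subgroup, so $(\sigma+c\,d^ct)\wedge d\chi\wedge\varphi$ is admissible. By Lemma~\ref{lem:isometry}, the form $\Omega\wedge\xi$ therefore differs from $\Theta(\Omega_c\wedge d\chi\wedge\varphi)$ by the differential of an $L^2$ form. Unfolding gives
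\begin{equation}\label{eq:pairing}
\int_{\A_3}\xi\wedge\Omega\wedge\tilde\beta=\int_{\Gamma_I\backslash\mathfrak{H}}\Omega_c\wedge d\chi\wedge\varphi\wedge\tilde\beta .
\end{equation}

The form $\tilde\beta$ is automorphic, so it has moderate growth. Since $f$ is a cusp form, we may replace $\varphi$ in \eqref{eq:pairing} by a cohomologous form with compact support in $z$. The right side is then the pairing of a compactly supported class with the pullback of $\beta$. It does not depend on $\chi$, so we may assume that $d\chi$ is supported where $t$ is very large. By the definition of $\beta$, the pairing is a sum of integrals against $v^7$ over the subdomains attached to splittings of $\Lambda$.

When $z$ and $\tau$ lie in fixed compact sets and $t$ is large, the lattice $I$ is generated by very short vectors, and all sufficiently short vectors of $\Lambda$ lie in $I$. For an orthogonal splitting, it follows that $I=(I\cap\Lambda_1)\oplus(I\cap\Lambda_2)$. Up to $\Gamma_I$, there are two such splittings. On each of the two subdomains, Stokes' theorem allows us to return to the original form $\varphi$.

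\smallskip
\noindent\textit{Case 1: $\Lambda_1=\langle e_3,f_3\rangle$.} This subdomain meets each $N$-orbit in dimension at most $3$. The form $\varphi$ has degree $4$ along $N$, so the integral vanishes.

\smallskip
\noindent\textit{Case 2: $\Lambda_1=\langle e_1,f_1\rangle$.} Here $t$ and $\tau$ are arbitrary, $z$ runs over the imaginary axis, and $\nu$ runs over the subgroup with Lie algebra $\langle e_1e_1,e_2e_2,e_2e_3,e_2f_3\rangle$. On this basis, $\vartheta_\ell$ takes the value $\pm4xy^3$. Also, $v=e_1\wedge f_1$ pairs with $(ye_1-xe_2)\wedge\ell$ to give $\pm xy$. The element $\varepsilon$ fixes the subdomain pointwise and fixes $v$, so $\varphi_0$ and $\varepsilon^*\varphi_0$ contribute equally. The integral is therefore a nonzero multiple of
\[
\int_0^{i\infty}f(z)\,z^{8}\,dz ,
\]
and hence of $L(f,9)$. By the functional equation, this is a nonzero multiple of $L(f,11)$. The Euler product for $L(f,s)$ converges absolutely for $\operatorname{Re}s>21/2$, so $L(f,11)\neq0$.

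\smallskip
Thus \eqref{eq:pairing} is nonzero. This proves Lemma~\ref{lem:xi} and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
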